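\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the phase transition\\ for accessibility percolation on hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label the vertices of the $N$-dimensional hypercube by independent uniform random variables, and ask for a path with increasing labels between two vertices at distance $[\beta N]$. Li proved that the probability of such a path passes from $0$ to $1$ as the difference of the two end labels crosses an explicit window of width of order $1/N$. We give a short, self-contained proof of this theorem, including the bounds inside the window, for all $0<\beta\leq 1$ at once. After the labels are replaced by Poisson processes, the main step reduces to two integrals with closed-form integrands. No selection of good paths and no numerical verification is needed.
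\end{abstract}

\section{Introduction}

Let $H_N=\{0,1\}^N$ be the undirected hypercube. We add vertices modulo $2$, and write $|v|$ for the number of ones in $v$ and $e_1,\dots,e_N$ for the unit vectors. Give the vertices independent labels $X_v$, uniform on $[0,1]$. A path is \emph{accessible} if the labels increase along it. Fix $0<\beta\leq1$, and put $n=[\beta N]$, $u=(0,\dots,0)$ and $w=e_1+\dots+e_n$. For $0<x\leq 1$ let
\[
P_N(x)=\P(\text{there is an accessible path from $u$ to $w$}\mid X_u=0,\ X_w=x).
\]
This is a nondecreasing function of $x$. Our purpose is to give a simple proof of the following theorem of Li \cite{Li}.

\begin{theorem}\label{thm-main}
Let $x_0\in(0,1)$ be the point where $f(x)=(\sinh x)^\beta(\cosh x)^{1-\beta}$ equals $1$, and set $x_c=x_c(N)=x_0-\frac{1}{f'(x_0)}\frac{\ln N}{N}$. If $N\epsilon_N\to\infty$, then
\begin{align}
\lim_{N\to\infty}P_N(x_c-\epsilon_N)&=0, \label{eq-upper}\\
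\lim_{N\to\infty}P_N(x_c+\epsilon_N)&=1. \label{eq-lower}
\end{align}
Moreover, for every $\Delta>0$ there are constants $0<c_1<c_2<1$, depending only on $\Delta$ and the fixed $\beta$, such that for all $N$
\begin{equation}\label{eq-critical}
c_1\leq P_N(x_c+\epsilon)\leq c_2\qquad\text{whenever }|N\epsilon|\leq\Delta .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-small}
The arguments of $P_N$ are understood to lie in $(0,1]$. In \eqref{eq-critical} it is understood that $n\geq2$ and that $[x_c-\Delta/N,x_c+\Delta/N]\subset(0,1)$, which excludes only finitely many $N$. Some such convention is necessary, because $P_N\equiv1$ when $n=1$.
\end{remark}

Berestycki, Brunet and Shi \cite{BBS17} computed the first moment that gives \eqref{eq-upper}, and conjectured that $x_0$ is the threshold. Martinsson \cite{M15} confirmed this for $\beta\geq0.002$ through an equivalence with first-passage site percolation. Li's proof of Theorem~\ref{thm-main} applies the second moment method to a class of good paths. It treats $\beta=1$ and $\beta<1$ separately and relies on several numerically checked inequalities. For the directed hypercube see \cite{HM14,BBS16}, and for trees see \cite{NK13}. These questions come from evolutionary biology, where a vertex is a genotype, its label is its fitness, and an accessible path is a sequence of beneficial mutations \cite{KL87}.

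The works closest to our argument are those of Martinsson \cite{M18}, on first-passage bond percolation in Cartesian powers of a graph, and of Schmiegelt and Krug \cite{SK23}, who adapted his method to accessibility. Under a sign condition on an auxiliary function, Schmiegelt and Krug show for general Cartesian powers that the probability of access stays bounded away from $0$ above a window of order $1/N$; they do not pursue convergence to $1$. From these two papers we take the idea of weighing the detours from a randomly chosen walk, and the auxiliary function itself, which is our $\Phi$ in Lemma~\ref{lem-sign}. The passage from positive probability to probability near $1$ is the two-subcube argument of Hegarty and Martinsson \cite{HM14}, also used in \cite{Li}. The upper bound in \eqref{eq-critical} is a streamlined form of Li's conditioning on the neighbors of $u$.

The simplification comes from three points. First, we give each vertex a Poisson process of labels. This can only reduce the probability of access, and it removes all issues of self-avoidance. Second, we work only at the value of $x$ where the first moment equals $1$. There we bound short detours by a first moment and long detours by a fractional moment, and both factorize over the coordinates. Third, the required sign of $\Phi$ follows, for every $\beta$, from the monotonicity of a single power series. The only outside result we use is the Mecke formula.

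\section{Accessibility percolation: the proof for all $\beta$}

In this section we allow $n=\beta N+O(1)$ with $n\leq N$, since we will pass to subcubes. All estimates are for sufficiently large $N$. The positive constants $c,C$ may change from line to line and depend only on $\beta$. The terms $O(\cdot)$, and how large $N$ must be, may also depend on the bound on $|n-\beta N|$.

\subsection{Proof of the upper bound}

Let $W_k(v)$ be the number of $k$-step walks from $u$ to $v$. Such a walk is a word of length $k$ in the $N$ coordinates in which coordinate $i$ occurs an odd number of times if and only if $v_i=1$. Multiplying the exponential generating functions of the coordinates gives, as in \cite{BBS17},
\begin{equation}\label{eq-m}
m_t(v):=\sum_{k\geq0}W_k(v)\frac{t^k}{k!}=(\sinh t)^{|v|}(\cosh t)^{N-|v|}.
\end{equation}
Primes on $m$ denote derivatives in $t$. We put
\[
M(x)=m_x'(w)=m_x(w)\big(n\coth x+(N-n)\tanh x\big).
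\]
The function $M$ is a power series with nonnegative coefficients and $M(0)=0$. So there is a unique $y=y_{N,n}>0$ with $M(y)=1$.

\begin{lemma}\label{lem-first}
Uniformly in $|\epsilon|\leq N^{-2/3}$,
\begin{equation}\label{eq-M}
M(x_c+\epsilon)=\exp\big(f'(x_0)N\epsilon+O(1)\big).
\end{equation}
In particular $y=x_c+O(1/N)$. Moreover,
\begin{equation}\label{eq-decay}
m_{y-r}(w)\leq e^{-nr}/n\qquad\text{for }0\leq r<y.
\end{equation}
\end{lemma}

\begin{proof}
For $x$ near $x_0$ we have $\ln M(x)=\ln N+N\ln f(x)+O(1)$ and $\ln f(x)=f'(x_0)(x-x_0)+O((x-x_0)^2)$. This gives \eqref{eq-M}. Next, $m_t'(w)\geq n\,m_t(w)$ for all $t$. Hence $m_y(w)\leq 1/n$ and $m_{y-r}(w)\leq e^{-nr}m_y(w)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq-upper}]
A self-avoiding path from $u$ to $w$ with $k$ steps is accessible with probability $x^{k-1}/(k-1)!$. A union bound gives $P_N(x)\leq M(x)$. By monotonicity we may assume $\epsilon_N\leq N^{-2/3}$, and then \eqref{eq-M} applies.
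\end{proof}

\subsection{Proof of the lower bound}

Let $\eta$ be a Poisson process on $H_N\times(0,\infty)$ whose intensity $\rho$ is counting measure times Lebesgue measure. We call the second coordinate time. The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $F\geq0$,
\[
\E\sum_{z_1,\dots,z_j\in\eta\text{ distinct}}F(z_1,\dots,z_j,\eta)=\int\E F\big(z_1,\dots,z_j,\eta\cup\{z_1,\dots,z_j\}\big)\,\rho(dz_1)\cdots\rho(dz_j).
\]

\begin{defn}
A \emph{chain} from $(v_0,t_0)$ to $(v_k,t_k)$ is a sequence $\gamma=((v_i,t_i))_{0\leq i\leq k}$, $k\geq1$, such that $v_0,\dots,v_k$ is a walk in $H_N$ and $t_0<\dots<t_k$. Vertices may repeat. The chain is \emph{open} if its inner points $(v_i,t_i)$, $0<i<k$, belong to $\eta$. The \emph{mass} of a set of chains with given endpoints is computed with counting measure on the walks and Lebesgue measure on the inner times.
\end{defn}

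By \eqref{eq-m}, the chains from $(a,s)$ to $(b,t)$ have total mass $m'_{t-s}(a+b)$. By the Mecke formula, this is also the expected number of open ones. Let $p(x)=p_{N,n}(x)$ be the probability that some chain from $(u,0)$ to $(w,x)$ is open.

The next lemma is a form of the reduction to exponential passage times in \cite{M15}. We prove it by changing one vertex at a time, in the manner of McDiarmid \cite{McD}.

\begin{lemma}\label{lem-compare}
For $0<x\leq 1$ we have $P_N(x)\geq p(x)$.
\end{lemma}

\begin{proof}
Given finite sets $\Pi_v\subset(0,x)$ for $v\neq u,w$, say that we \emph{succeed} if some self-avoiding path from $u$ to $w$ admits a strictly increasing choice of times $t_v\in\Pi_v$ at its inner vertices. If $\Pi_v=\{X_v\}\cap(0,x)$, we succeed with probability $P_N(x)$. If $\Pi_v=\{t<x:(v,t)\in\eta\}$, we succeed with probability $p(x)$, because erasing the loops of an open chain leaves an open chain.

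Fix all the sets except $\Pi_z$. If we succeed with $\Pi_z=\emptyset$, then $\Pi_z$ is irrelevant. Otherwise, since a self-avoiding path uses $z$ at most once, we succeed exactly when $\Pi_z$ meets the set $I$ of those $t\in(0,x)$ for which $\Pi_z=\{t\}$ gives success. This has probability $1-e^{-|I|}$ for the Poisson set and $|I|\geq 1-e^{-|I|}$ for the uniform label. So replacing the Poisson sets by uniform labels, one vertex after another, never decreases the probability of success.
\end{proof}

Let $\nu$ be the mass measure on chains from $(u,0)$ to $(w,y)$. Since $M(y)=1$, it is a probability measure. For such a chain $\gamma$ and $0\leq i<j\leq k$, define
\[
D_{ij}=m'_{t_j-t_i}(v_i+v_j)-\one_{\{j=i+1\}}\geq0 .
\]
We think of $D_{ij}$ as the expected number of detours from the $i$th to the $j$th point of $\gamma$. The next two lemmas, which we prove after their corollary, show that the total weight of the detours is tight under $\nu$.

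\begin{lemma}\label{lem-short}
There is $r_0\in(0,x_0/3)$, depending only on $\beta$, such that
\[
\int\sum_{i<j:\ t_j-t_i<r_0}D_{ij}\,d\nu\leq C.
\]
\end{lemma}

\begin{lemma}\label{lem-long}
For this $r_0$ there is $\theta\in(0,1)$, depending only on $\beta$, such that
\[
\int\sum_{i<j:\ t_j-t_i\geq r_0}D_{ij}^{\theta}\,d\nu\leq C.
\]
\end{lemma}

\begin{corollary}\label{cor-family}
For each $\delta>0$ there is $\kappa(\delta)>0$, depending only on $\delta$ and $\beta$, such that every measurable set $\mathcal F$ of chains from $(u,0)$ to $(w,y)$ with $\nu(\mathcal F)\geq\delta$ contains an open chain with probability at least $\kappa(\delta)$.
\end{corollary}

\begin{proof}
Let $Z(\eta)$ be the number of all open chains from $(u,0)$ to $(w,y)$, and let $\eta\cup\gamma$ denote $\eta$ with the inner points of $\gamma$ added. By the Mecke formula and Jensen's inequality,
\begin{equation}\label{eq-plant}
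\P(\mathcal F\text{ contains an open chain})\geq\E\sum_{\gamma\in\mathcal F\text{ open}}\frac1{Z(\eta)}
=\int_{\mathcal F}\E\frac{1}{Z(\eta\cup\gamma)}\,d\nu\geq\int_{\mathcal F}\frac{d\nu}{\E Z(\eta\cup\gamma)} .
\end{equation}
Fix $\gamma$. A chain that is open for $\eta\cup\gamma$ passes through some of the points of $\gamma$, say those with indices $0=i_0<\dots<i_l=k$. The pieces between these points are open for $\eta$ and occupy disjoint time intervals. By independence,
\[
\E Z(\eta\cup\gamma)=\sum_{0=i_0<\dots<i_l=k}\ \prod_{a=1}^{l}\big(\one_{\{i_a=i_{a-1}+1\}}+D_{i_{a-1}i_a}\big).
\]
Expand the products. Each nonzero term is the product of the $D_{ij}$ over some set of pairs $(i,j)$. No set of pairs arises twice, since the gaps between its pairs must be filled by unit steps. Therefore
\[
\E Z(\eta\cup\gamma)\leq\prod_{i<j}(1+D_{ij})\leq e^{S},\qquad\text{where } S=\sum_{i<j}D_{ij}.
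\]
As $\theta<1$, the quantity $S^\theta$ is at most $1$ plus the two sums in Lemmas~\ref{lem-short} and~\ref{lem-long}. Thus $\int S^\theta d\nu\leq C$. By Markov's inequality, $S\leq(2C/\delta)^{1/\theta}$ on a subset of $\mathcal F$ of measure at least $\delta/2$. So \eqref{eq-plant} gives the claim with $\kappa(\delta)=\frac\delta2\exp(-(2C/\delta)^{1/\theta})$.
\end{proof}

The proofs of Lemmas~\ref{lem-short} and~\ref{lem-long} use one identity and one inequality.

\begin{lemma}\label{lem-pairs}
Let $J_s=2m_s'+s\,m_s''$. For measurable $F\geq0$,
\begin{equation}\label{eq-pairs}
\int\sum_{i<j}F(t_j-t_i,v_i+v_j)\,d\nu=F(y,w)+\int_0^y\sum_{v}F(r,v)\,m_r'(v)\,J_{y-r}(w+v)\,dr .
\end{equation}
If the sum on the left is restricted to $j=i+1$, the identity holds with $F(y,w)$ deleted and $m'_r(v)$ replaced by $\one_{\{|v|=1\}}$.
\end{lemma}

\begin{proof}
The pair $(0,k)$ contributes $F(y,w)$. For any other pair, cut the chain at its $i$th and $j$th points, and put $r=t_j-t_i$, $v=v_i+v_j$ and $s=y-r$. The piece between the cuts has mass $m'_r(v)$, or $\one_{\{|v|=1\}}$ if it must be a single step. If $i=0$, or if $j=k$, there is one other piece, of mass $m'_s(w+v)$. Otherwise there are two other pieces. Summing over the position $(a,t)$ of the first cut, they contribute
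\[
\int_0^s\sum_a m'_t(a)\,m'_{s-t}(a+v+w)\,dt=s\,m_s''(w+v).
\]
Here we used the identity $\sum_a m_{t_1}(a)m_{t_2}(a+z)=m_{t_1+t_2}(z)$, which follows from \eqref{eq-m} and the addition formulas, differentiated in $t_1$ and in $t_2$.
\end{proof}

\begin{lemma}\label{lem-sign}
For $0<r\leq x_0$ let $\Phi(r)=\ln\cosh r+g(r)\ln\tanh r$, where
\[
g(r)=\beta\,\frac{\sinh r\cosh(x_0-r)}{\sinh x_0}+(1-\beta)\,\frac{\sinh r\sinh(x_0-r)}{\cosh x_0}.
\]
Then $\Phi(r)\leq-\sinh r\,\cosh r\,(\ln\coth r)\,(\tanh x_0-\tanh r)$.
\end{lemma}

\begin{proof}
Put $\tau=\tanh r$ and $\lambda=\beta\coth x_0+(1-\beta)\tanh x_0$. The addition formulas give $g(r)=(\lambda-\tau)\sinh r\cosh r$. Let
\[
\psi(z)=-\frac{\ln(1-z)}{z}=1+\frac z2+\frac{z^2}3+\cdots,
\]
which is positive and increasing on $(0,1)$. Since $\ln\cosh r=-\frac12\ln(1-\tau^2)$ and $\sinh r\cosh r=\tau/(1-\tau^2)$,
\[
\frac{\Phi(r)}{\sinh r\,\cosh r\,\ln\coth r}=\tau+\tau\,\frac{\psi(\tau^2)}{\psi(1-\tau^2)}-\lambda .
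\]
The right side vanishes at $r=x_0$, because $\Phi(x_0)=\ln f(x_0)=0$. Its middle term increases with $\tau$. Hence it is at most $\tau-\tanh x_0$ for $r\leq x_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-short}]
By Lemma~\ref{lem-pairs}, the quantity to be bounded equals
\begin{equation}\label{eq-short}
\int_0^{r_0}\sum_v\big(m_r'(v)^2-\one_{\{|v|=1\}}\big)J_{y-r}(w+v)\,dr ,
\end{equation}
and every summand is nonnegative. Let $b=\coth(x_0/2)$. For $r<x_0/3$ we have $s=y-r\in[x_0/2,1]$. For such $s$, differentiating one of the $N$ factors in \eqref{eq-m}, or flipping one coordinate of the vertex, multiplies the product by at most $b$. Together with \eqref{eq-decay}, this gives
\[
J_s(w+v)\leq CN^2m_s(w+v)\leq CN^2b^{|v|}m_s(w)\leq CNb^{|v|}e^{-nr}.
\]
Next, $\sum_v b^{|v|}m_r(v)m_t(v)=(\cosh r\cosh t+b\sinh r\sinh t)^N$. Differentiate in $r$ and in $t$, set $t=r$, and write $q=(1+b)\sinh^2r$. We obtain
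\begin{align*}
\sum_v b^{|v|}\big(m_r'(v)^2-\one_{\{|v|=1\}}\big)
&=N(b+q)(1+q)^{N-1}-Nb+N(N-1)(1+b)\,q\,(\cosh r)^2(1+q)^{N-2}\\
&\leq CN^2q\,e^{Nq}.
\end{align*}
Since $q\leq Cr^2$, we can choose $r_0$ so that $q\leq\beta r/4$ for $r\leq r_0$. As $n\geq\beta N/2$, the integral \eqref{eq-short} is at most $CN^3\int_0^\infty r^2e^{-\beta Nr/4}\,dr\leq C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-long}]
For $\theta\in[0,1]$, $r>0$ and $s\geq0$, summing coordinate by coordinate gives
\[
G(r,s):=\sum_v m_r(v)^{1+\theta}m_s(w+v)=A^nB^{N-n},
\]
where
\[
A=(\sinh r)^{1+\theta}\cosh s+(\cosh r)^{1+\theta}\sinh s,\qquad
B=(\cosh r)^{1+\theta}\cosh s+(\sinh r)^{1+\theta}\sinh s .
\]
We claim that for some $\theta\in(0,1)$, depending only on $\beta$,
\begin{equation}\label{eq-G}
G(r,y-r)\leq m_y(w)^{1+\theta}e^{-cN(y-r)}\qquad\text{for }r_0\leq r\leq y .
\end{equation}
To prove this, write $G(r,y-r)=m_y(w)^{1+\theta}\exp\big(N\Lambda(\theta,y-r,r,n/N)\big)$, where
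\[
\Lambda(\theta,s,r,\alpha)=\alpha\ln\frac{A}{(\sinh(r+s))^{1+\theta}}+(1-\alpha)\ln\frac{B}{(\cosh(r+s))^{1+\theta}} .
\]
The function $\Lambda$ is smooth and does not depend on $N$. It vanishes when $s=0$, and by the addition formulas it also vanishes when $\theta=0$. Hence $\Lambda=\theta s\tilde\Lambda$, where $\tilde\Lambda$ is the average of $\partial_\theta\partial_s\Lambda$ over $[0,\theta]\times[0,s]$ and is therefore continuous. Consider the compact segment
\[
\Sigma=\{(0,\,x_0-r,\,r,\,\beta):\ r_0\leq r\leq x_0\}.
\]
On $\Sigma$, direct differentiation and Lemma~\ref{lem-sign} give
\[
s\tilde\Lambda=\partial_\theta\Lambda=\Phi(r)-\ln f(x_0)=\Phi(r)\leq-cs .
\]
By continuity, $\tilde\Lambda\leq-c$ on all of $\Sigma$, including the endpoint $s=0$, and $\tilde\Lambda\leq-c/2$ in a neighborhood of $\Sigma$. Fix $\theta>0$ small enough. Since $y\to x_0$ and $n/N\to\beta$, for large $N$ this neighborhood contains $(\theta,y-r,r,n/N)$ for all $r\in[r_0,y]$. This proves \eqref{eq-G}.

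For $r\in[r_0,y]$ and $s\in[0,1]$, the functions $A$ and $B$ are bounded away from $0$ and their first two derivatives in $s$ are bounded. Hence
\[
\sum_v m_r(v)^{1+\theta}J_s(w+v)=2\partial_sG+s\,\partial_s^2G\leq C(N+N^2s)\,G(r,s).
\]
Also $m_r'(v)\leq N(\coth r_0)\,m_r(v)$ for $r\geq r_0$. Apply \eqref{eq-pairs} with $F(r,v)=m'_r(v)^\theta\one_{\{r\geq r_0\}}$, for which $F(y,w)=1$. By the last two bounds and \eqref{eq-G},
\[
\int\sum_{i<j:\ t_j-t_i\geq r_0}D_{ij}^\theta\,d\nu\leq1+C\big(Nm_y(w)\big)^{1+\theta}\int_0^\infty(N+N^2s)e^{-cNs}\,ds .
\]
The integral on the right is bounded, and so is $Nm_y(w)$ by \eqref{eq-decay}.
\end{proof}

We now raise the probability from a constant to nearly $1$, following \cite{HM14}.

\begin{proposition}\label{prop-augment}
There is $\kappa\in(0,1)$, depending only on $\beta$, such that whenever $h>0$ and $x-2h\geq y_{N-2,n-2}$,
\[
1-p_{N,n}(x)\leq(1-\kappa)\big(1-p_{N-2,n-2}(x-2h)\big)+4e^{-h[n/4]} .
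\]
\end{proposition}

\begin{proof}
Take four disjoint blocks of $[n/4]$ coordinates among the first $n$. In each of the first two blocks, look for a coordinate $i$ such that $\eta$ has a point at $e_i$ with time in $(0,h)$. In each of the last two, look for a coordinate $i$ such that $\eta$ has a point at $w+e_i$ with time in $(x-h,x)$. All four searches succeed except with probability at most $4e^{-h[n/4]}$. Condition on $\eta$ at times outside $[h,x-h]$, suppose that they succeed, and rename the four coordinates found as $1,2,3,4$.

Let $y'=y_{N-2,n-2}$, and consider the $(N-2)$-dimensional subcubes
\[
Q_1=\{v:\ v_1=1,\ v_3=0\},\qquad Q_2=\{v:\ v_2=1,\ v_4=0\}.
\]
Either of the following yields an open chain from $(u,0)$ to $(w,x)$:
\begin{enumerate}
\item[(i)] an open chain in $Q_1$ from $(e_1,h)$ to $(w+e_3,x-h)$;
\item[(ii)] an open chain in $Q_2\setminus Q_1$ from $(e_2,h)$ to $(w+e_4,h+y')$.
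\end{enumerate}
These two events involve disjoint sets of vertices, so they are independent. In both, the end vertices are at distance $n-2$. In particular (i) has probability $p_{N-2,n-2}(x-2h)$.

For (ii), let $\mathcal F$ consist of the chains in $Q_2$ with the stated endpoints that flip coordinates $1$ and $3$ exactly once each, with $3$ flipped first. Such chains avoid $Q_1$. In the generating function $\bar m(t)=(\sinh t)^{n-2}(\cosh t)^{N-n}$ of the walks in $Q_2$, this restriction replaces a factor $(\sinh t)^2$ by $t^2/2$. With $\phi(t)=t^2/(2\sinh^2t)$, the mass of $\mathcal F$ is therefore
\[
(\phi\,\bar m)'(y')=\phi(y')+\phi'(y')\,\bar m(y')\longrightarrow\phi(x_0)>0,
\]
because $\bar m'(y')=1$ and $\bar m(y')\leq1/(n-2)$. By Corollary~\ref{cor-family} applied in $Q_2$, event (ii) has probability at least $\kappa:=\kappa(\phi(x_0)/2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq-lower}]
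Fix an integer $K\geq1$, and let $x=x_c+\epsilon_N$ and $h=\epsilon_N/(4K)$. For $1\leq j\leq K$, Lemma~\ref{lem-first} gives $y_{N-2j,n-2j}=x_c(N)+O(1/N)$, whereas $x-2jh\geq x_c(N)+\epsilon_N/2$. So for large $N$ we may apply Proposition~\ref{prop-augment} $K$ times in succession. With Lemma~\ref{lem-compare}, this gives
\[
1-P_N(x)\leq1-p_{N,n}(x)\leq(1-\kappa)^K+4Ke^{-h[(n-2K)/4]}.
\]
The last term tends to $0$ because $Nh\to\infty$. Now let $K\to\infty$.
\end{proof}

It remains to treat the critical window.

\begin{proof}[Proof of \eqref{eq-critical}]
For $n\geq2$ and $0<x<1$ we have $x^{n-1}/(n-1)!\leq P_N(x)\leq1-(1-x)^N$. So finitely many values of $N$ allowed by Remark~\ref{rem-small} can be absorbed into $c_1$ and $c_2$, and we may assume that $N$ is large. By monotonicity it suffices to consider the two ends of the window.

For the lower bound, let $x=x_c-\Delta/N$. Let $\mathcal F$ be the set of chains from $(u,0)$ to $(w,y)$ whose inner times are all less than $x$. Then $\nu(\mathcal F)=M(\min(x,y))=\min(M(x),1)$, which by \eqref{eq-M} is at least some $\delta=\delta(\Delta,\beta)>0$. An open chain in $\mathcal F$ gives an open chain from $(u,0)$ to $(w,x)$. By Lemma~\ref{lem-compare} and Corollary~\ref{cor-family}, $P_N(x)\geq p(x)\geq\kappa(\delta)$.

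For the upper bound, let $x=x_c+\Delta/N$ and $h=K/N$. By \eqref{eq-M} we can choose $K=K(\Delta,\beta)>0$ so that $M(x-h)\leq1/2$. In the original model, let $E$ be the event that all $N$ neighbors of $u$ have labels greater than $h$. Suppose that $E$ occurs and that there is an accessible path from $u$ to $w$. A shortest such path contains exactly one neighbor of $u$, and all its inner labels lie in $(h,x)$. The labels of the other $N-1$ neighbors are independent of those on the path. A union bound over paths therefore shows that this situation has probability at most $(1-h)^{N-1}M(x-h)$. Hence
\[
1-P_N(x)\geq(1-h)^N-\tfrac12(1-h)^{N-1}\longrightarrow\tfrac12e^{-K}>0,
\]
which completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\end{document}
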